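\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Local first passage probabilities for reversible walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_x$ be the first passage time over $x$ of an integer-valued walk whose steps are driven by a stationary reversible Markov chain. We obtain exact local asymptotics for $T_x$, given the initial state, without any assumption of mixing or ellipticity. If the tails of a single step are regularly varying with index in $(-2,0)$ and self-averaging at a logarithmic rate, then Doney's uniform estimates for $x=o(c_n)$ and $x=O(c_n)$ hold from almost every initial state. For fixed $x$ the $n^{-3/2}$ law needs no scaling limit, only a fractional moment and a quantitative arcsine law. When the variance is finite, the uniform estimates hold in probability whenever the Kipnis--Varadhan invariance principle has a non-degenerate limit.
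\end{abstract}

\section{Introduction}

For a walk $S$ on the integers with $S_0=0$, and $x\geq0$, put $T_x=\min\{n:S_n>x\}$. If the steps are independent, identically distributed, symmetric and non-degenerate, then Sparre Andersen's theory (see \cite[Chapter XII]{fe}) gives
\begin{equation}
P(T_x>n)\sim \frac{V(x)}{\sqrt{\pi n}}\quad\text{as }n\to\infty, \label{tail}
\end{equation}
where $V$ is a multiple of the ladder height renewal function. The corresponding local statement is
\begin{equation}
P(T_x=n)\sim \frac{V(x)}{2\sqrt{\pi}\,n^{3/2}}. \label{local}
\end{equation}
Estimates of this kind are due to Eppel \cite{epp} for walks of finite variance, and to Vatutin and Wachtel \cite{vw} for the ladder epoch of an asymptotically stable walk, symmetric or not. Doney \cite{do} made them uniform in $x$. With $c_n$ the norming sequence, his theorem needs no extra hypothesis in the two regimes
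\[
\begin{array}{cl}
A: & x/c_n\to0,\\
B: & x/c_n\text{ stays in a compact subset of }(0,\infty).
\end{array}
\]
The proofs use independence throughout, both in the Wiener--Hopf factorisation and in local limit theorems for $S_n$.

Much less is known for dependent steps. Grama, Lauvergnat and Le Page proved (\ref{tail}) for Markov walks with a spectral gap \cite{gll1}, and (\ref{local}) for finite chains \cite{gll2}. Grama, Quint and Xiao \cite{gqx} proved (\ref{local}) for products of random matrices. These results require exponential mixing and more than two moments. They exclude heavy tails, and also the usual random walks in random media, whose environment process has no spectral gap. For such walks there are conditioned invariance principles in the uniformly elliptic diffusive case \cite{ggpv}, and unconditioned ones in the stable case \cite{ckw}. For general stationary steps, the order of $P(T_x>n)$ can often be read off from the expected maximum; see \cite{agp}.

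In this paper we show that independence can be replaced by \textbf{reversibility}. Theorem \ref{stable} extends the estimates in regimes $A$ and $B$ to reversible walks with a stable limit, for almost every initial state. Corollary \ref{onestep} shows that a condition on the law of one step is enough for this. Theorem \ref{arcsine} proves (\ref{tail}) and (\ref{local}) for fixed $x$ without a scaling limit. Theorem \ref{kv} covers every ergodic reversible walk with finite variance and positive diffusion constant. We know of no earlier exact local first passage estimate for dependent steps of infinite variance, or for random conductance models.

We do not use a local limit theorem for the position of the dependent walk; in random media such theorems can fail, see \cite{bbhk}. Instead we split the path at its maximum, which shows that the law of the time of the maximum is the Gram matrix of the survival probabilities, regarded as functions of the initial state. The arcsine law says that this matrix is asymptotically of rank one, and this leads to (\ref{tail}). Self-adjointness of the killed transition operator then allows us to take differences in $n$. Splitting at the maximum is classical; see \cite{iv} for Markov additive processes, and \cite{ddg} for its use in bounding persistence probabilities of iterated sums.

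Section 2 contains the statements and section 3 the tools. The main tail estimate is proved in section 4, and the almost sure theorems are deduced in section 5. Section 6 treats finite variance.

\section{Results}

\textbf{Notation.} We call $S$ a \emph{reversible walk} when the following hold.

\begin{itemize}
\item $(\Omega,\nu)$ is a standard probability space and $(\xi_n,X_n)$ takes values in $\Omega\times\mathbb Z$. Given the past, the law of $(\xi_{n+1},X_{n+1})$ is a fixed function of $\xi_n$.
\item $S_0=0$ and $S_n=X_1+\dots+X_n$. We write $P_\omega$ for the law when $\xi_0=\omega$, and $P=\int P_\omega\,\nu(d\omega)$.
\item Under $P$, $(\xi_0,\xi_1,X_1)$ has the same law as $(\xi_1,\xi_0,-X_1)$.
\end{itemize}

When $\Omega$ is a single point, $S$ is an ordinary symmetric random walk. Levels $x$ are non-negative integers, other values being rounded down. Put $M_n=\max_{0\leq j\leq n}S_j$ and
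\[
U_n(\omega,x)=P_\omega(T_x>n),\qquad f_n(\omega,x)=d^{-1}P_\omega(n<T_x\leq n+d).
\]
The integer $d$ allows for periodicity. All our results hold with $d=2$. They also hold with $d=1$, so that $f_n=P_\omega(T_x=n+1)$, if $-1$ is outside the spectrum of the transition operator of $(\xi_n,S_n)$ on $L^2(\nu\times\text{counting measure})$. This is the case for an aperiodic walk with independent steps, for a chain which stays put with probability bounded below, and for a reversible continuous-time process observed at integer times.

A sequence is \emph{negligible} if it is $O((\log n)^{-a})$ for every $a>0$. We write $\varepsilon_n$ for a negligible sequence and $C$ for a positive constant; both may change between occurrences.

Finally, $\tilde S$ denotes a symmetric aperiodic random walk on $\mathbb Z$ with independent steps, such that $\tilde S_{\lfloor nt\rfloor}/c_n$ converges to a stable process $Y$ of index $\alpha\in(0,2]$. Here $c_n=c(n)$, with $c$ continuous and increasing. Quantities belonging to $\tilde S$ carry a tilde; in particular $\tilde V$ is the function in (\ref{tail}). The density of the passage time of $Y$ over $y$ is $h_y(\cdot)$.

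\begin{theorem}
\label{stable}
Let $S$ be a reversible walk with $E|X_1|^\eta<\infty$ for some $\eta>0$, and suppose that
\begin{equation}
\sup_x\int|U_n(\omega,x)-\tilde U_n(x)|\,\nu(d\omega)\quad\text{is negligible.} \label{F}
\end{equation}
Then there is a function $V$ such that, for almost every $\omega$, $V(\omega,x)\sim\tilde V(x)$ as $x\to\infty$, and the following hold as $n\to\infty$.

(A) Uniformly for $x/c_n\to0$,
\[
U_n(\omega,x)=\frac{V(\omega,x)+o(\tilde V(x))}{\sqrt{\pi n}},\qquad
f_n(\omega,x)=\frac{V(\omega,x)+o(\tilde V(x))}{2\sqrt\pi\,n^{3/2}}.
\]

(B) For each $D>1$, uniformly for $x/c_n\in[D^{-1},D]$,
\[
f_n(\omega,x)\sim n^{-1}h_{x/c_n}(1).
\]
\end{theorem}

For fixed $x$ the error allowed in (\ref{F}) is far larger than the probabilities in (A). The hypothesis is correspondingly easy to check.

\begin{corollary}
\label{onestep}
Let $S$ be a reversible walk for which $\overline F(x)=P(X_1>x)$ is regularly varying with index $-\alpha\in(-2,0)$. Suppose that, for both signs,
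\begin{equation}
\int\left|\frac{P_\omega(\pm X_1>x)}{\overline F(x)}-1\right|\nu(d\omega)\quad\text{is negligible as }x\to\infty. \label{H}
\end{equation}
Then Theorem \ref{stable} applies, with any $\tilde S$ whose steps have tail $\overline F(x)$ for all large $x$.
\end{corollary}

\begin{remark}
Let $w(y,z)=w(z,y)\in[0,1]$ be i.i.d.\ conductances on the pairs of points of $\mathbb Z^\ell$, not identically zero. Let a particle jump from $y$ to $z$ with probability $aw(y,z)|y-z|^{-\ell-\alpha}$, where $0<\alpha<2$ and $a$ is so small that it stays put with probability at least $1/2$. Its first coordinate is a reversible walk, with $\xi_n$ the environment seen from the particle, and we may take $d=1$. Here $P_\omega(X_1>x)$ has mean asymptotic to $Cx^{-\alpha}$ and variance $O(x^{-\ell-2\alpha})$. So (A) and (B) hold in almost every environment, with $V(\omega,x)\sim Cx^{\alpha/2}$.
\end{remark}

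For fixed $x$ no scaling limit is needed. Let $\gamma_n$ be chosen uniformly from the times $0\leq j\leq n$ at which $S_j=M_n$.

\begin{theorem}
\label{arcsine}
Let $S$ be a reversible walk with $E|X_1|^\eta<\infty$ for some $\eta>0$, and suppose that
\begin{equation}
\sup_{0\leq t\leq1}\Big|P(\gamma_n\leq tn)-\frac2\pi\arcsin\sqrt t\Big|\quad\text{is negligible.} \label{AS}
\end{equation}
Then for almost every $\omega$ and every $x$, both $\sqrt{\pi n}\,U_n(\omega,x)$ and $2\sqrt\pi\,n^{3/2}f_n(\omega,x)$ converge, with negligible error, to the same finite limit $V(\omega,x)$. This limit is positive for all large $x$.
\end{theorem}

Suppose next that $\xi$ is ergodic and $EX_1^2<\infty$. By the theorem of Kipnis and Varadhan \cite{kv}, applied to antisymmetric functionals as in \cite{dfgw}, $S_{\lfloor nt\rfloor}/\sqrt n$ converges weakly under $P$ to $\sigma B_t$. Here $B$ is a standard Brownian motion and $\sigma\geq0$ is a constant. In this setting we need no rate of convergence.

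\begin{theorem}
\label{kv}
Let $S$ be a reversible walk with $\xi$ ergodic, $EX_1^2<\infty$ and $\sigma>0$. Then $V(\cdot,x)=\lim_n\sqrt{\pi n}\,U_n(\cdot,x)$ exists and $V(\cdot,x)/x\to\sqrt2/\sigma$, both limits being in $\nu$-probability. For all $D,\delta>0$,
\[
\max_{0\leq x\leq D\sqrt n}\nu\Big\{\big|2\sqrt\pi\,n^{3/2}f_n(\cdot,x)-V(\cdot,x)e^{-x^2/(2\sigma^2n)}\big|>\delta(1+x)\Big\}\to0.
\]
Moreover, if $\tau=\min\{n\geq1:S_n\geq0\}$, then $n^{3/2}P(n<\tau\leq n+d)$ has a finite positive limit.
\end{theorem}

\begin{remark}
Theorem \ref{kv} applies to a coordinate of simple random walk on a supercritical percolation cluster. Provided $\sigma>0$, it also applies to stationary ergodic conductances with $E\sum_y(1+|y|^2)w(0,y)<\infty$, and to a tagged particle in finite-range symmetric exclusion in equilibrium, observed at integer times.
\end{remark}

\begin{remark}
An invariance principle with neither a rate nor a finite variance is not sufficient for these results; see Remark \ref{counter}. We do not treat non-lattice steps or the regime $x/c_n\to\infty$, and reversibility confines us to symmetric limits.
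\end{remark}

\section{Preliminaries}

Under $P$ we extend the chain to a stationary one indexed by $\mathbb Z$, keeping $S_0=0$ and $S_n-S_{n-1}=X_n$. The Markov property and reversibility give the following.

\medskip
\noindent\textbf{(R)} Given $\xi_j$, the processes $(\xi_{j+i},S_{j+i}-S_j)_{i\geq0}$ and $(\xi_{j-i},S_{j-i}-S_j)_{i\geq0}$ are independent, and each has law $P_{\xi_j}$.

\medskip
\noindent In particular
\begin{equation}
\int U_n(\cdot,x)\,d\nu=P(M_n\leq x),\qquad \int U_n(\cdot,x)^2d\nu=P(M_{2n}-S_n\leq x). \label{two}
\end{equation}
If $EX_1^2<\infty$ and $b(\omega)=E_\omega X_1$, then
\[
2S_n=\sum_{i=1}^n(X_i-b(\xi_{i-1}))+\sum_{i=1}^n(X_i+b(\xi_i))+b(\xi_0)-b(\xi_n).
\]
The two sums consist of forward and backward martingale differences, as in \cite{lz}. Doob's inequality therefore gives, with an absolute constant,
\begin{equation}
E\max_{0\leq j\leq n}S_j^2\leq Cn\,EX_1^2. \label{max}
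\end{equation}

Let $\mu$ be the product of $\nu$ and counting measure on $\{0,1,\dots\}$. We call the second coordinate the \emph{height}, and write $1_I$ for the indicator that the height lies in $I$. The chain $(\xi_n,x-S_n)$ killed at $T_x$ has transition operator
\[
Qg(\omega,x)=E_\omega[g(\xi_1,x-X_1);X_1\leq x].
\]
This is a self-adjoint contraction on $L^2(\mu)$, and $U_n=Q^n1$. By the choice of $d$, there is a $\lambda_0<1$ such that every $\lambda$ in the spectrum of $Q$ satisfies
\begin{equation}
\lambda^d>0\quad\text{or}\quad|\lambda|\leq\lambda_0. \label{spec}
\end{equation}

The next lemma converts tail estimates into local ones. Put $I_n=\{n,n+d,n+2d,\dots\}\cap[n,5n/4]$. We call a sequence $(a_j)$ \emph{smooth at $n$} if some polynomial of degree at most $C\log n$ is within $Cn^{-3}$ of it on $I_n$. Up to the value of $C$, this property is preserved when two sequences are subtracted. By the binomial series, $a_j=aj^{-1/2}$ has the property when $0\leq a\leq n$.

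\begin{lemma}
\label{smooth}
(i) If $(a_j)$ is smooth at $n$ and $n$ is large, then
\[
|a_n-a_{n+d}|\leq Cn^{-1}(\log n)^2\max_{I_n}|a_j|+Cn^{-3}.
\]
(ii) Suppose $E|X_1|^\eta<\infty$ and fix $a>0$. For almost every $\omega$ and all large $n$, the sequences $(U_j(\omega,x))_j$, $x\leq n^a$, are all smooth at $n$.
\end{lemma}

\begin{proof}
(i) We use the argument of Ehlich and Zeller \cite{ez}. Let $\Pi$ be the polynomial and $r$ its degree. On the interval spanned by $I_n$, Markov's inequality for polynomials gives $\sup|\Pi'|\leq10r^2n^{-1}\sup|\Pi|$. Also $\sup|\Pi|\leq\max_{I_n}|\Pi|+d\sup|\Pi'|$. Hence $\sup|\Pi|\leq2\max_{I_n}|\Pi|$ for large $n$, and the bound on $\Pi'$ gives the claim.

(ii) Let $L=n^K$, with $K>a$ so large that $2nP(|X_1|>L/4n)\leq n^{-6}$ eventually. By the Borel--Cantelli lemma, for almost every $\omega$ we eventually have $P_\omega(\max_{j\leq2n}|S_j|>L/2)\leq n^{-4}$. We may thus replace $U_j$ by $Q^j1_{[0,L]}$ at heights $x\leq n^a$.

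If $\lambda^d>0$ and $s=-\log|\lambda|$, then $\lambda^j=\lambda^ne^{-(j-n)s}$ on $I_n$. Let $\Pi(j,\lambda)$ be the Taylor polynomial of this function of $j$ about $n$, of degree $r-1$. The error is at most $e^{-ns}(ns/4)^r/r!\leq4^{-r}$. For other $\lambda$ put $\Pi=0$. By (\ref{spec}) and the spectral theorem,
\[
\sum_{j\in I_n}\|(Q^j-\Pi(j,Q))1_{[0,L]}\|_2^2\leq n(L+1)(4^{-r}+\lambda_0^n)^2\leq n^{-10}
\]
when $r=\lceil C\log n\rceil$ and $n$ is large. Since $\mu$ counts heights, the error is at most $n^{-4}$ for all $j\in I_n$ and all $x$, outside a set of $\omega$ of measure at most $n^{-2}$. Apply Borel--Cantelli again.
\end{proof}

We now record what we need about $\tilde S$. The function $\tilde V$ is non-decreasing, positive and regularly varying with index $\alpha/2$. By Theorem 2, Corollary 3 and Lemma 7 of \cite{do}, we have $\tilde V(c_n)\sim C\sqrt n$,
\begin{equation}
\tilde U_n(x)\sim\frac{\tilde V(x)}{\sqrt{\pi n}},\quad \tilde f_n(x)\sim\frac{\tilde V(x)}{2\sqrt\pi\,n^{3/2}}\quad\text{uniformly for }x/c_n\to0, \label{doA}
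\end{equation}
and
\begin{equation}
n\tilde f_n(x)\sim h_{x/c_n}(1)\quad\text{uniformly for }x/c_n\in[D^{-1},D]. \label{doB}
\end{equation}
The function $y\mapsto h_y(1)$ is continuous and positive on $(0,\infty)$; see \cite{ds} and \cite[section 3.1]{do}. It follows from (\ref{doA}) that $\tilde U_n(x)\leq C\tilde V(x)/\sqrt{n+1}$ for all $n$ and $x$.

\begin{lemma}
\label{ref}
For all $x$ and $n,l\geq1$ we have $\tilde U_n(x)-\tilde U_{n+l}(x)\leq C\sqrt{l/n}$. If $y_n/c_n$ is negligible, then so is $\sup_xP(x\leq\tilde M_n\leq x+y_n)$.
\end{lemma}

\begin{proof}
If $n<\tilde T_x\leq n+l$, the maximum over $[0,n+l]$ is first attained after time $n$. This has probability at most $\sum_{n<i\leq n+l}\tilde U_i(0)\tilde U_{n+l-i}(0)\leq C\sqrt{l/n}$.

If $x\leq\tilde M_n\leq x+y_n$ and $1\leq l\leq n/2$, then either $[x,\infty)$ is first entered during $(n-l,n]$, or the walk rises by at most $y_n$ in the $l$ steps after entering it. The probability is thus at most $C\sqrt{l/n}+C\tilde V(y_n)/\sqrt l$. By Potter's bounds $\tilde V(y_n)/\sqrt n$ is negligible, and we take $l=\lceil\sqrt n\,\tilde V(y_n)\rceil$.
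\end{proof}

The main tail estimate is the following. It requires no moment.

\begin{proposition}
\label{key}
Suppose (\ref{AS}) holds. Then $T_x<\infty$ almost surely for all $x$. There is a finite function $V(\omega,x)\geq0$, non-decreasing in $x$ and positive for large $x$ (for almost every $\omega$), such that
\[
\Delta_N(\omega,x):=\max_{y\leq x}\ \max_{N\leq n\leq4N}|\sqrt{\pi n}\,U_n(\omega,y)-V(\omega,y)|
\]
satisfies, for large $N$ and $1\leq m\leq N$,
\begin{equation}
\int\sup_x\big\{\Delta_N(\omega,x)P_\omega(T_x\leq m)\big\}\,\nu(d\omega)\leq\sqrt m\,\big(\varepsilon_N+C(m/N)^{1/5}\big). \label{main}
\end{equation}
\end{proposition}

\section{Proof of Proposition \ref{key}}

\begin{proof}
To break ties, let $\zeta_j$, $j\in\mathbb Z$, be independent uniform variables on $(0,1)$, independent of the walk. We may take $\gamma_n$ to be the time at which $S_j+\zeta_j$ is largest on $[0,n]$. Put
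\[
p_n(\omega,z)=P_\omega(S_j+\zeta_j<z\text{ for }1\leq j\leq n),\qquad v_n=\sqrt{\pi n}\,p_n,
\]
so that $p_0=1$. In this section norms and inner products are those of $L^2(\Omega\times(0,1))$. Conditioning on $(\xi_i,\zeta_i)$ and using (R) gives
\begin{equation}
P(\gamma_{i+j}=i)=\langle p_i,p_j\rangle. \label{gram}
\end{equation}
As $p_n$ decreases in $n$, summing over $i+j=n$ shows that $\|p_n\|\leq(n+1)^{-1/2}$.

\medskip
(i) \emph{Convergence of $v_n$.} Let $i,j\in[N,2N]$ and $1\leq l\leq N/4$. By monotonicity and (\ref{gram}),
\[
P(i<\gamma_{i+j+l}\leq i+l)\leq l\langle p_i,p_j\rangle\leq P(i-l\leq\gamma_{i+j-l}<i).
\]
By (\ref{AS}), both bounds equal $l(\pi\sqrt{ij})^{-1}(1+O(l/N))+O(\varepsilon_N)$. We may assume $\varepsilon_N\geq1/N$. Taking $l=\lceil N\sqrt{\varepsilon_N}\rceil$, we find that $\langle v_i,v_j\rangle-1$ is negligible, uniformly in $i$ and $j$. Hence so is $\|v_i-v_j\|$. Summing over dyadic blocks shows that $v_n$ converges in $L^2$ to some $v\geq0$, with $\|v\|=1$ and $\|v_n-v\|$ negligible.

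Now compare each $n\in[N,2N]$ with its neighbours in an evenly spaced grid of $L+1$ integers, where $L\leq N$. Monotonicity of $p_n$ gives
\[
\big\|\max_{N\leq n\leq2N}|v_n-v|\,\big\|\leq CL\varepsilon_N+C/L.
\]
Optimising in $L$ and summing over dyadic blocks again, we conclude that
\begin{equation}
e_N:=\sup_{n\geq N/2}|v_n-v|\quad\text{has negligible norm.} \label{eN}
\end{equation}

Let $q(\omega)=P_\omega(T_0=\infty)$. Then $p_n(\omega,z)\geq q(\omega)z^n$, so the integral of $v_n^2$ over $\{z>1-1/n\}$ is at least $\pi(1-1/n)^{2n}\int q^2d\nu$. Convergence in $L^2$ forces $q=0$. By stationarity every value of $S$ is later exceeded, so $T_x<\infty$ almost surely.

\medskip
(ii) \emph{The ladder operators.} Let $\mathcal L$ be the set of $j\geq0$ such that $S_j+\zeta_j>S_i+\zeta_i$ for $0\leq i<j$. For $g\geq0$ put
\[
R_ag(\omega,x)=\sum_{j\geq a}E_\omega[g(\xi_j,\zeta_j);\,j\in\mathcal L,\ S_j\leq x],
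\]
which is non-decreasing in $x$. Write $[F]_m$ for the left side of (\ref{main}) with $F$ in place of $\Delta_N$. By (R) at time $0$, for every $x$,
\[
R_ag(\omega,x)P_\omega(T_x\leq m)\leq\sum_{j\geq a}E\Big[g(\xi_j,\zeta_j);\,j\in\mathcal L,\ S_j<\max_{-m\leq i\leq0}S_i\,\Big|\,\xi_0=\omega\Big].
\]
On the event on the right, the sequence $S_i+\zeta_i$, read backwards from time $j$, stays below its initial value for $j$ steps but not for $j+m$ steps. So (R) at time $j$ gives
\[
[R_ag]_m\leq\sum_{j\geq a}\langle g,p_j-p_{j+m}\rangle\leq\sum_{j=a}^{a+m-1}\langle g,p_j\rangle.
\]
In particular
\begin{equation}
[R_0g]_m\leq2\sqrt m\,\|g\|,\qquad[R_lg]_m\leq ml^{-1/2}\|g\|. \label{R}
\end{equation}
We define $V=R_0v$. It is finite almost everywhere, by (\ref{R}) and the finiteness of $T_x$.

\medskip
(iii) \emph{The estimate.} Decomposing according to $\gamma_n$ gives
\[
U_n(\omega,x)=\sum_{j=0}^nE_\omega[p_{n-j}(\xi_j,\zeta_j);\,j\in\mathcal L,\ S_j\leq x].
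\]
Let $N\leq n\leq4N$ and $1\leq l\leq N/4$. Keeping only the terms $j<l$, we get
\[
\sqrt{\pi n}\,U_n\geq V-R_lv-R_0e_N.
\]
For an upper bound put $H=\sum_{i\leq4N}p_i$, so that $\|H\|\leq C\sqrt N$. Separating $j<l$ from $j\geq l$,
\[
U_n\leq\frac1l\sum_{n-l<i\leq n}U_i\leq R_0p_{n-2l}+\frac1lR_lH.
\]
Also $\sqrt{\pi n}\,p_{n-2l}\leq(1+Cl/N)(v+e_N)$. Together these give
\[
\Delta_N\leq CR_0\Big(e_N+\frac lNv\Big)+CR_l\Big(v+\frac{\sqrt N}lH\Big).
\]
By (\ref{eN}) and (\ref{R}),
\[
[\Delta_N]_m\leq C\sqrt m\Big(\varepsilon_N+\frac lN+\frac Nl\sqrt{\frac ml}\Big),
\]
and $l=\lfloor N(m/N)^{1/5}/4\rfloor$ yields (\ref{main}).

\medskip
(iv) \emph{Positivity.} Using (\ref{main}) with $m$ fixed and Borel--Cantelli along dyadic $N$, we have $\sqrt{\pi n}\,U_n\to V$ almost everywhere. So $V\geq Q^jV$ by Fatou's lemma. Hence $V(\omega,x)>0$ for large $x$, unless $\omega$ lies in the set $A$ of states from which $\xi$ almost surely never visits $\{V(\cdot,0)>0\}$. This set is absorbing, hence invariant, and $v=0$ on $A\times(0,1)$. Restricting (\ref{gram}) to $A$ and using $\|1_Ap_i\|=o(i^{-1/2})$, we get $\nu(A)=\sum_{i=0}^n\langle1_Ap_i,1_Ap_{n-i}\rangle\to0$.
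\end{proof}

\section{Proof of Theorems \ref{stable} and \ref{arcsine}}

In this section $N$ is a power of $2$ and $N\leq n<2N$.

\subsection{Proof when $x$ is fixed}

\begin{proof}[Proof of Theorem \ref{arcsine}]
Apply Lemma \ref{smooth} to $a_j=U_j(\omega,x)-V(\omega,x)/\sqrt{\pi j}$. For almost every $\omega$, all large $n$, and all $x\leq n^a$ with $V(\omega,x)\leq n$, it gives
\begin{equation}
|2\sqrt\pi\,n^{3/2}f_n(\omega,x)-V(\omega,x)|\leq C(\log n)^2\Delta_N(\omega,x)+C\,\frac{1+V(\omega,x)}n. \label{diff}
\end{equation}
By (\ref{main}) and Borel--Cantelli, for almost every $\omega$ and every $m$ the sequence $\sup_x\Delta_N(\omega,x)P_\omega(T_x\leq m)$ is negligible. Given $x$, choose $m$ with $P_\omega(T_x\leq m)>0$. Then $\Delta_N(\omega,x)$ is negligible, and (\ref{diff}) completes the proof.
\end{proof}

\subsection{Proof when $x$ is of order $c_n$}

\begin{proof}[Proof of Theorem \ref{stable}(B)]
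Put $W_n(\omega)=\sup_x|U_n(\omega,x)-\tilde U_n(x)|$. Both terms are distribution functions in $x$. As in the proof of the Glivenko--Cantelli theorem, $W_n$ is at most $1/L$ plus the largest discrepancy at $2L$ non-random levels. So (\ref{F}) gives $\int W_nd\nu\leq1/L+2L\varepsilon_n$, and $\int W_nd\nu$ is negligible.

By monotonicity in $n$ and Lemma \ref{ref}, the maximum of $W_n$ over $[N,2N]$ is at most $CL^{-1/2}$ plus its maximum over a grid of $L+1$ times. This maximum therefore has negligible mean too, and Borel--Cantelli shows that
\begin{equation}
W_n(\omega)\text{ is negligible for almost every }\omega. \label{W}
\end{equation}
Since $\tilde S$ is itself a reversible walk, Lemma \ref{smooth} applies to $U_j(\omega,x)-\tilde U_j(x)$. Thus, almost surely,
\begin{equation}
\max_{x\leq Dc_n}n|f_n(\omega,x)-\tilde f_n(x)|\quad\text{is negligible.} \label{comp}
\end{equation}
Now (B) follows from (\ref{doB}).
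\end{proof}

\subsection{Proof when $x/c_n\to0$}

\begin{proof}[Proof of Theorem \ref{stable}(A)]
We first check (\ref{AS}). Let a prime denote a second copy of the walk, independent of the first given $\xi_0$. By (R) at time $i$,
\[
P(M_i>M'_{n-i})\leq P(\gamma_n\leq i)\leq P(M_i\geq M'_{n-i}).
\]
Suppose $\sqrt n\leq i\leq n-\sqrt n$. Replacing $S$ by $\tilde S$ changes each bound by at most $\int(W_i+W_{n-i})d\nu$, which is negligible. The two bounds for $\tilde S$ differ negligibly, by Lemma \ref{ref}. They also enclose the corresponding probability for the walk obtained by adding independent uniform variables on $(-1/2n,1/2n)$ to the steps of $\tilde S$. The time of the maximum of that walk has Sparre Andersen's discrete arcsine law, whose distribution function is within $O(n^{-1/2})$ of the continuous one. The remaining values of $i$ are covered by monotonicity. So (\ref{AS}) holds, and Proposition \ref{key} applies.

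Put $m_N=N/(\log N)^{25}$. By (\ref{main}), the measure of the set of $\omega$ for which
\[
\sup_x\Delta_N(\omega,x)P_\omega(T_x\leq m)>\sqrt m\,(\log N)^{-3}\quad\text{for some dyadic }m\leq2m_N
\]
is $O((\log N)^{-2})$. This is summable over dyadic $N$. By (\ref{W}), $P_\omega(T_{c_m}\leq m)$ is bounded away from zero for $m\geq m_0(\omega)$. Given $x\leq c(m_N)$, take the least dyadic $m\geq m_0(\omega)$ with $c_m\geq x$. Then $\sqrt m\leq C_\omega\tilde V(x)$, and $m\leq2m_N$ if $N$ is large. So for almost every $\omega$ and all large $N$,
\begin{equation}
\Delta_N(\omega,x)\leq C_\omega\tilde V(x)(\log N)^{-3}\quad\text{for all }x\leq c(m_N). \label{small}
\end{equation}

Given a large $x$, take the least $N$ for which (\ref{small}) applies to it. Then $\tilde V(x)\geq C\sqrt{m_N}$ and $x=o(c_N)$. By (\ref{small}), (\ref{W}) and (\ref{doA}),
\[
V(\omega,x)=\sqrt{\pi N}\,\tilde U_N(x)+o(\tilde V(x))\sim\tilde V(x).
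\]
For $x\leq c(m_N)$, both assertions of (A) now follow from (\ref{small}) and (\ref{diff}). For $c(m_N)<x=o(c_n)$ we have $\tilde V(x)/\sqrt n\geq C(\log n)^{-13}$, so they follow from (\ref{W}), (\ref{comp}) and (\ref{doA}).
\end{proof}

\subsection{Proof of Corollary \ref{onestep}}

\begin{proof}
Normalise $c_n$ so that $n\overline F(c_n)\to1$, and fix $\alpha'\in(\alpha,2)$. Choose a negligible $\delta=\delta_n\geq c_n^{-1/4}$ such that the integrals in (\ref{H}) are at most $\delta^{10}$ for $x\geq\sqrt{c_n}$. Potter's bounds give $n\overline F(\delta c_n)\leq C\delta^{-\alpha'}$. We couple $S$ and $\tilde S$ up to time $2n$.

Divide $\{y:\delta c_n<|y|\leq c_n/\delta\}$ into $O(\delta^{-4})$ intervals of length at most $\delta^3c_n$. Label each step by the interval containing it, with one extra label for all other steps. By (\ref{H}), the total variation distance between the conditional law of the label of $X_j$, given the past, and the law of the label of $\tilde X_j$ has mean at most
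\[
C\delta^{-4}\delta^{10}\,\overline F(\delta c_n)\leq C\delta^4/n.
\]
Couple the labels maximally, one step at a time. Then all $2n$ labels agree with probability $1-O(\delta^4)$. On this event, the steps lying in the intervals contribute a total discrepancy of mean at most $C\delta^{3-\alpha'}c_n$.

A step exceeding $c_n/\delta$ in modulus occurs with probability $O(\delta^{\alpha/2})$. The truncated steps $X_j1\{|X_j|\leq\delta c_n\}$ define a reversible walk. By (\ref{max}) and Karamata's theorem, its maximum modulus has second moment $O(\delta^{2-\alpha'}c_n^2)$. The same holds for $\tilde S$. Hence
\[
P\Big(\max_{j\leq2n}|S_j-\tilde S_j|>\varepsilon_nc_n\Big)\leq\varepsilon_n.
\]
By (\ref{two}) and Lemma \ref{ref}, the first two moments of $U_n(\cdot,x)$ differ negligibly from $\tilde U_n(x)$ and $\tilde U_n(x)^2$, uniformly in $x$. This gives (\ref{F}). Finally, $E|X_1|^\eta<\infty$ for $\eta<\alpha$.
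\end{proof}

\section{The finite variance case}

We now assume the hypotheses of Theorem \ref{kv}. Since no rate is available, we replace the summation over dyadic blocks by an ergodic theorem in the level $x$.

Inner products and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ now refer to $\mu$. Put
\[
G=\sum_{j\geq0}Q^j,\qquad\phi_n=1-U_n,\qquad\Sigma_n=\sum_{j<n}U_j,\qquad k(\omega,x)=P_\omega(X_1>x),
\]
and $\|u\|_k=\langle k,|u|\rangle$. The measure $k\mu$ is finite. Since $\sigma>0$, we have $T_x<\infty$ almost surely, so $Gk=1$ and $G\phi_n=\Sigma_n$. By symmetry $\|Gg\|_k\leq\|g\|_1$, with equality when $g\geq0$. In particular, by (\ref{max}),
\[
\|\Sigma_n\|_k=\|\phi_n\|_1=EM_n\leq C\sqrt n.
\]

Let $\Phi_t(y)=P(\max_{s\leq t}\sigma B_s>y)$. The invariance principle and (\ref{two}) give
\begin{equation}
\phi_n(\cdot,x_n)\to\Phi_1(y)\text{ in }L^2(\nu)\quad\text{if }x_n/\sqrt n\to y. \label{ip}
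\end{equation}
By (\ref{max}) we may sum over $x$, using dominated convergence, to obtain
\begin{equation}
\|\phi_n-\Phi_n\|_1=o(\sqrt n). \label{L1}
\end{equation}

\begin{lemma}
\label{ui}
The functions $n^{-1/2}\Sigma_n$ are uniformly integrable with respect to $k\mu$.
\end{lemma}

\begin{proof}
We perturb the walk by rare upward spikes. Fix $\kappa\in(0,1)$. Given the walk, let the $Z_j$ be independent. With probability $\kappa$, $Z_j$ is drawn from the law of $X_1^+$ under $P_{\xi_j}$, and otherwise it is $0$. Put
\[
U_j^*(\omega,x)=P_\omega(S_i+Z_i\leq x\text{ for }1\leq i\leq j)\leq U_j(\omega,x),\qquad\Sigma_n^*=\sum_{j<n}U_j^*.
\]
Let $M_j^*$ be the largest of $S_j$ and the $S_i+Z_i$, $0\leq i<j$. By (R), the distribution function of $M_j^*-S_j$ given $\xi_j$ is $U_j^*(\xi_j,\cdot)$. Moreover
\[
M_{j+1}^*-M_j^*\leq(S_j+X_{j+1}-M_j^*)^++(S_j+Z_j-M_j^*)^+,
\]
and the right side has mean $(1+\kappa)\langle k,U_j^*\rangle$. As $M_n^*\geq M_n$, we get $(1+\kappa)\|\Sigma_n^*\|_k\geq\|\Sigma_n\|_k$. Therefore
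\begin{equation}
\|\Sigma_n-\Sigma_n^*\|_k\leq C\kappa\sqrt n. \label{spike}
\end{equation}

For $0\leq i\leq j$, consider the event that $Z_i\geq1$ and that $S+Z$ has a strict maximum over $[0,j]$ at $i$. These events are disjoint, so (R) and monotonicity give
\[
(j+1)\kappa\,E[U_j^*(\xi_0,X_1-1)^2;X_1\geq1]\leq1.
\]
For a set $\Gamma$ of states $(\omega,x)$, let $J_\Gamma$ be the number of $x\in[0,X_1)$ with $(\xi_0,x)\in\Gamma$. Then
\[
\int_\Gamma kU_j^*\,d\mu\leq E[J_\Gamma U_j^*(\xi_0,X_1-1);X_1\geq1]\leq\Big(\frac{EJ_\Gamma^2}{\kappa(j+1)}\Big)^{1/2}.
\]
With (\ref{spike}) this gives
\[
n^{-1/2}\int_\Gamma k\Sigma_n\,d\mu\leq C\kappa+2(EJ_\Gamma^2/\kappa)^{1/2}.
\]
Now $EJ_\Gamma=\int_\Gamma k\,d\mu$ and $J_\Gamma\leq|X_1|\in L^2$. So $EJ_\Gamma^2\to0$ as $\int_\Gamma k\,d\mu\to0$, and since $\kappa$ is arbitrary the lemma follows.
\end{proof}

Let $\theta u(\omega,x)=u(\omega,x-1)$, with $\theta u(\omega,0)=0$. A decomposition at the last visit to heights below $y$ gives
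\begin{equation}
G\theta^yg=\theta^yGg+G(1_{[0,y)}Q\theta^yGg). \label{last}
\end{equation}
By the symmetry of $Q$,
\begin{equation}
\|1_{[0,y)}Q\theta^yu\|_1\leq\int|u(\omega,x)|\,P_\omega(x<X_1\leq x+y)\,d\mu\leq\|u\|_k. \label{flux}
\end{equation}
In particular $\beta u:=Q\theta u(\cdot,0)$ defines a contraction from $L^1(k\mu)$ to $L^1(\nu)$. Put $g_R=R^{-1}1_{[0,R)}$.

\begin{lemma}
\label{renewal}
In $L^1(k\mu)$, $Gg_R$ converges as $R\to\infty$ to some $u_\infty\geq0$ with $\beta u_\infty\neq0$, and $n^{-1/2}\Sigma_n$ converges to $\sigma\sqrt{2/\pi}\,u_\infty$.
\end{lemma}

\begin{proof}
Put $\Lambda u=\theta u+G(1_{\{0\}}Q\theta u)$. We have $\|\theta u\|_k=\int|u|P_\omega(X_1>x+1)d\mu$, so (\ref{flux}) with $y=1$ shows that $\Lambda$ is a contraction on $L^1(k\mu)$. By (\ref{last}), $\Lambda G=G\theta$, and hence
\[
Gg_R=R^{-1}\sum_{y<R}\Lambda^yG1_{\{0\}}.
\]
Since $g_R\leq CR^{-1}\Phi_{R^2}$, these averages are uniformly integrable, by (\ref{L1}) and Lemma \ref{ui}. They therefore have a weak cluster point. By the mean ergodic theorem \cite[Theorem 2.1.1]{kr}, they converge in norm to some $u_\infty=\Lambda u_\infty$, and $\|u_\infty\|_k=1$.

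If $\beta u_\infty=0$, then $u_\infty=\theta u_\infty$ on $\{k>0\}$. As $k$ decreases in $x$, induction on the height gives $u_\infty=0$ there, which is impossible. Finally, by (\ref{L1}), $n^{-1/2}\phi_n$ can be approximated in $L^1(\mu)$, for all large $n$, by a fixed finite linear combination of functions $g_{\lceil y\sqrt n\rceil}$. Since $\int_0^\infty\Phi_1(y)dy=\sigma\sqrt{2/\pi}$, the last claim follows.
\end{proof}

The next bound takes the place of a local limit theorem.

\begin{lemma}
\label{green}
For each $\delta>0$ there are a constant $K$ and sets $A_x\subset\Omega$, with $\nu(A_x)\geq1-\delta$, such that the indicator $\chi_x$ of $A_x\times\{x\}$ satisfies $G\chi_x\leq K(1+x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $a=\Phi_1(2)/2$, and let $g_R'$ be $R^{-1}1_{[R,2R)}$ restricted to those $\omega$ with $\phi_{R^2}(\omega,2R)\geq a$. By (\ref{ip}), $\|g_R'-2g_{2R}+g_R\|_1\to0$. So $\beta Gg_R'\to\beta u_\infty$ in $L^1(\nu)$. Also $Gg_R'\leq(aR)^{-1}\Sigma_{R^2}\leq R/a$. By the strong Markov property, $\beta Gg_R'(\omega)$ is at most $R/a$ times the $P_\omega$-probability that $S$ falls below $-R$ before returning to $[0,\infty)$.

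Apply this to the reversible walk $-S$, and put
\[
r_R(\omega)=P_\omega(S_j>0\text{ for }1\leq j\leq T_R).
\]
We find $a'>0$ and a set $\Gamma\subset\Omega$ with $\nu(\Gamma)>0$ such that $\Gamma_R:=\{r_R\geq a'/R\}$ satisfies $\nu(\Gamma\setminus\Gamma_R)\to0$. A visit of the killed chain to $(\omega,y)$, where $y\leq R$, is its last visit to height $y$ with probability at least $r_R(\omega)$. Hence
\begin{equation}
G1_{\Gamma_R\times\{y\}}\leq R/a'\quad\text{for }y\leq R. \label{esc}
\end{equation}

By ergodicity there are $J$ and $L$ such that, for all large $x$, the event
\[
\{\xi_j\in\Gamma_{2x}\text{ for some }0\leq j\leq J\}\cap\Big\{\max_{0\leq j\leq J}|S_j|\leq L\Big\}
\]
has probability at least $1-\delta/2$. Let $A_x$ be the set where its $P_\omega$-probability is at least $1/2$. Then $\nu(A_x)\geq1-\delta$, and for $x\geq L$,
\[
\chi_x\leq2\sum_{j\leq J}Q^j1_{\Gamma_{2x}\times[x-L,x+L]}.
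\]
Since $GQ^j\leq G$, the required bound follows from (\ref{esc}). For the finitely many remaining $x$, take $A_x=\{\phi_m(\cdot,x)\geq1/2\}$ with $m$ large, so that $G\chi_x\leq2m$.
\end{proof}

\begin{lemma}
\label{second}
If $0\leq\chi\in L^2(\mu)$ and $G\chi\leq a$, then $\langle\chi,|f_n-f_{n+d}|\rangle\leq Can^{-5/2}$.
\end{lemma}

\begin{proof}
Since $\|Q^j\chi\|_2$ decreases in $j$ and $G\chi\leq aGk$,
\[
n\|Q^{2n}\chi\|_2^2\leq\langle\chi,Q^{2n}G\chi\rangle\leq a\langle Q^{2n}G\chi,k\rangle\leq a^2\|U_{2n}\|_k\leq Ca^2n^{-1/2}.
\]
Thus $\|Q^n\chi\|_2\leq Can^{-3/4}$. Next, $f_n-f_{n+d}=(1-Q^d)Q^nf_0$, while $\phi_{dn}=d\sum_{i<n}Q^{di}f_0$. By (\ref{spec}), on the spectrum of $Q$,
\[
|(1-\lambda^d)\lambda^n|\leq Cn^{-2}\Big|\sum_{i<n}\lambda^{di}\Big|.
\]
So $\|f_n-f_{n+d}\|_2\leq Cn^{-2}\|\phi_{dn}\|_1^{1/2}\leq Cn^{-7/4}$. Now write $f_n-f_{n+d}=Q^j(f_{n-j}-f_{n-j+d})$ with $j=\lfloor n/2\rfloor$, move $Q^j$ onto $\chi$, and use the Cauchy--Schwarz inequality.
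\end{proof}

\begin{proof}[Proof of Theorem \ref{kv}]
Take $\chi_x$ from Lemma \ref{green}. In (\ref{last}) with $y=x+1$, the first term on the right vanishes at height $x$. With (\ref{flux}) this gives, for $g\in L^1(\mu)$,
\[
\langle\chi_x,|Gg|\rangle\leq K(1+x)\big(\|g-\theta^{x+1}g\|_1+\|Gg\|_k\big).
\]
Apply this to $g=n^{-1/2}\phi_n-m^{-1/2}\phi_m$, noting that $\|\phi_n-\theta\phi_n\|_1\leq2$ by monotonicity in $x$. By Lemma \ref{renewal}, and because $\nu(A_x)$ can be taken close to $1$, the sequence $n^{-1/2}\Sigma_n(\cdot,x)$ is Cauchy in probability. Call its limit $2V(\cdot,x)/\sqrt\pi$. Letting $m\to\infty$, we obtain
\begin{equation}
\big\langle\chi_x,|n^{-1/2}\Sigma_n-2V/\sqrt\pi|\big\rangle\leq K(1+x)\Big(o(1)+\frac{2(1+x)}{\sqrt n}\Big), \label{ces}
\end{equation}
where the $o(1)$ does not depend on $x$.

Take $n=\lceil x^2/y^2\rceil$ and let $x\to\infty$. By (\ref{ip}), $n^{-1}\Sigma_n(\cdot,x)$ converges in probability to $\int_0^1(1-\Phi_t(y))dt$, which is asymptotic to $2y\sqrt{2/\pi}/\sigma$ as $y\downarrow0$. So (\ref{ces}) shows that $V(\cdot,x)/x\to\sqrt2/\sigma$ in probability. In particular the family $V(\cdot,x)/(1+x)$ is tight.

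For the uniform estimate it suffices to consider sequences with $x_n/\sqrt n\to y\in[0,D]$. Put
\[
\psi(t)=(\pi t)^{-1/2}\ \text{ if }y=0,\qquad\psi(t)=\frac{\sigma(1-\Phi_t(y))}{\sqrt2\,y}\ \text{ if }y>0.
\]
When $j/n\to t>0$, we have
\begin{equation}
\frac{\sqrt n\,U_j(\cdot,x_n)-\psi(t)V(\cdot,x_n)}{1+x_n}\to0\quad\text{in probability.} \label{int}
\end{equation}
For $y>0$ this follows from (\ref{ip}). For $y=0$ it follows from (\ref{ces}) by the monotone density argument, since $U_j$ lies between $(\Sigma_{j+l}-\Sigma_j)/l$ and $(\Sigma_j-\Sigma_{j-l})/l$. Taking $x_n$ constant gives the first assertion of the theorem.

Now let $l=d\lfloor sn/d\rfloor$ with $s>0$. The quotient $(U_n-U_{n+l})/l$ is the average of the $f_{n+di}$ with $0\leq di<l$. So Lemma \ref{second} gives
\[
\big\langle\chi_{x_n},|f_n-(U_n-U_{n+l})/l|\big\rangle\leq CKs(1+x_n)n^{-3/2}.
\]
Use (\ref{int}), and let $n\to\infty$ and then $s\downarrow0$. Since $-\psi'(1)=e^{-y^2/(2\sigma^2)}/(2\sqrt\pi)$ and $\nu(A_{x_n})$ can be taken close to $1$, the uniform estimate follows.

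Finally, reversing the first step shows that
\[
P(\tau>n+1)=\int\beta U_n\,d\nu=\langle k',U_n\rangle,\qquad k'(\omega,x)=P_\omega(X_1=x+1).
\]
By Lemma \ref{renewal} and monotonicity, $\sqrt n\,P(\tau>n)$ has a finite positive limit. As $Gk'\leq Gk=1$, we can take differences exactly as above, using Lemma \ref{second} with $\chi=k'$.
\end{proof}

\begin{remark}
\label{counter}
Let $S^0$ be simple random walk. Independently, let the $\xi_j$ be i.i.d.\ on $\{0,1,\dots\}$, with $P(\xi_0=0)>0$ and $P(\xi_0>y)\sim1/(y^2\log y)$. Then $S_n=S_n^0+\xi_n-\xi_0$ is a reversible walk. It satisfies Donsker's theorem, and hence the arcsine law, but $\sqrt n\,U_n\to0$ everywhere.

To see this, put $u_n(y)=P(S_j^0+\xi_j\leq y,\ 0\leq j\leq n)\leq C(1+y)/\sqrt n$. Any subsequential limit $u$ of $n^{-1/2}\sum_{j<n}u_j$ satisfies $u(-1)=0$ and
\[
u(y+1)-2u(y)+u(y-1)\geq2u(y)P(\xi_0>y),\qquad y\geq0.
\]
So $u$ is convex with bounded slope, and $\sum u(y)P(\xi_0>y)<\infty$. If $u$ were non-zero it would grow linearly, and this sum would diverge. Hence $u=0$, and the claim follows by monotonicity in $n$. Thus some rate is necessary in Theorems \ref{stable} and \ref{arcsine}, and the finite variance in Theorem \ref{kv} cannot be replaced by the invariance principle.
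\end{remark}

\begin{thebibliography}{99}

\bibitem{agp} F. Aurzada, N. Guillotin-Plantard and F. P\`ene. Persistence probabilities for stationary increment processes. arXiv:1606.00236.

\bibitem{bbhk} N. Berger, M. Biskup, C. Hoffman and G. Kozma. Anomalous heat-kernel decay for random walk among bounded random conductances. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44} (2008).

\bibitem{ckw} X. Chen, T. Kumagai and J. Wang. Random conductance models with stable-like jumps: quenched invariance principle. arXiv:1805.04344.

\bibitem{dfgw} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Statist. Phys.} \textbf{55} (1989).

\bibitem{ddg} A. Dembo, J. Ding and F. Gao. Persistence of iterated partial sums. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{49} (2013).

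\bibitem{do} R. A. Doney. Local behaviour of first passage probabilities. \emph{Probab. Theory Related Fields} \textbf{152} (2012). (Numbering as in the 2010 arXiv version.)

\bibitem{ds} R. A. Doney and M. S. Savov. The asymptotic behavior of densities related to the supremum of a stable process. \emph{Ann. Probab.} \textbf{38} (2010).

\bibitem{ez} H. Ehlich and K. Zeller. Schwankung von Polynomen zwischen Gitterpunkten. \emph{Math. Z.} \textbf{86} (1964).

\bibitem{epp} M. S. Eppel. A local limit theorem for the first overshoot. \emph{Siberian Math. J.} \textbf{20} (1979).

\bibitem{fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{ggpv} C. Gallesco, N. Gantert, S. Popov and M. Vachkovskaia. A conditional quenched CLT for random walks among random conductances on $\mathbb Z^d$. arXiv:1108.5616.

\bibitem{gll1} I. Grama, R. Lauvergnat and \'E. Le Page. Limit theorems for Markov walks conditioned to stay positive under a spectral gap assumption. arXiv:1607.07757.

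\bibitem{gll2} I. Grama, R. Lauvergnat and \'E. Le Page. Conditioned local limit theorems for random walks defined on finite Markov chains. arXiv:1707.06129.

\bibitem{gqx} I. Grama, J.-F. Quint and H. Xiao. Conditioned random walks on linear groups II: local limit theorems. arXiv:2410.05897.

\bibitem{iv} J. Ivanovs. Splitting and time reversal for Markov additive processes. arXiv:1510.03580.

\bibitem{kv} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} \textbf{104} (1986).

\bibitem{kr} U. Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem{lz} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} (1988).

\bibitem{vw} V. A. Vatutin and V. Wachtel. Local probabilities for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} \textbf{143} (2009).

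\end{thebibliography}

\end{document}
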